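\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp noise thresholds for Umeyama's spectral alignment\\ of correlated Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Umeyama's algorithm (1988) aligns two symmetric matrices by solving a linear assignment problem on the entrywise absolute values of their eigenvectors. We analyze it when $A$ is an $N\times N$ GOE matrix and $B=\Pi^T(A+\sigma H)\Pi$, with $H$ an independent GOE matrix and $\Pi$ an unknown permutation. Fan, Mao, Wu and Xu observed numerically that the method breaks down near $\sigma=N^{-1/4}$.

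We confirm this exponent and find the logarithmic correction and the constants. Suppose that $(\pi-2)^2\sigma^4N\log N\to\alpha$. With high probability, the algorithm returns $\Pi$ if $\alpha<1$, makes a nonzero but $o(N)$ number of errors if $1<\alpha<2$, and finds only $o(N)$ correct matches if $\alpha>2$. We also show that discarding eigenvectors helps: with only the $N^{\kappa}$ leading ones, recovery is exact up to $\sigma=N^{-(1+\kappa)/6-\eps}$.

The main random matrix ingredient is a law of large numbers for the sum of the squared overlaps between eigenvectors of equal index.
\end{abstract}

\section{Introduction}

\subsubsection*{Aligning two weighted graphs}
Suppose that two weighted graphs on $N$ vertices are noisy copies of each other, and that the vertex labels of one of them have been shuffled. Graph alignment is the task of undoing the shuffle. In terms of the adjacency matrices $A$ and $B$, one would like to maximize $\langle A,PBP^T\rangle$ over permutation matrices $P$. This quadratic assignment problem is hard in the worst case, so it is usually replaced by a relaxation.

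One of the oldest and best known relaxations is due to Umeyama \cite{Ume}. Over orthogonal matrices $P$, the maximum is reached by sending the $k$-th eigenvector of $B$ to the $k$-th eigenvector of $A$, for every $k$. Each eigenvector is only defined up to sign, which leaves $2^N$ solutions. Umeyama removes the ambiguity by taking absolute values, and then rounds to a permutation. We determine how much noise this method tolerates on Gaussian matrices.

\subsubsection*{Related work}
Ganassali, Lelarge and Massouli\'e \cite{GLM} studied \emph{EIG1}, a method derived from \cite{Feizi} which only uses the leading eigenvectors. They proved a zero-one law at $\sigma=N^{-7/6+o(1)}$. Their idea is that, by rotation invariance, the perturbation of the eigenvector has a uniform direction, independent of its size. The analysis then splits into a random matrix estimate for one scalar and the study of a Gaussian toy model. We apply this idea to the whole eigenbasis. The scalar and the toy model are different, and the perturbative expansion of \cite{GLM} is no longer available: at $\sigma\approx N^{-1/4}$, eigenvectors of equal index are almost orthogonal.

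For Umeyama's method, Fan, Mao, Wu and Xu \cite[Section 1.2]{FMWX} report from experiments that it fails for $\sigma\gg N^{-1/4}$. To our knowledge, neither a recovery guarantee nor a failure result has been proved for it in this model. The closest rigorous work is by Gong and Li \cite{GL}, following experiments in \cite{WWXY}. It concerns Gram matrices of rank $d=O(\log N)$ and the version of the algorithm that tries all $2^d$ signs.

Other algorithms tolerate more noise. \emph{GRAMPA} \cite{FMWX} and degree profiles \cite{DMWX} succeed up to $\sigma$ of order $1/\log N$, and the iterative algorithm of \cite{DL} handles any constant $\sigma$. Among classical relaxations, the doubly stochastic one has been shown to recover most vertices for $\sigma=o(N^{-1/2}/\log^4N)$ \cite{VWM,MVVW}.

The overlaps between eigenvectors of $A$ and $A+\sigma H$ have a Cauchy-shaped variance profile, computed in \cite{AB}. Benigni \cite{Ben} proved that individual overlaps in the bulk are asymptotically Gaussian with this variance. We need instead the concentration of a sum of overlaps over the entire spectrum, edges included, and we prove it by a different route.

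\subsubsection*{The model and the algorithm}
Let $A$ and $H$ be independent GOE matrices of size $N$: they are symmetric, with independent centered Gaussian entries on and above the diagonal, of variance $1/N$ off the diagonal and $2/N$ on it. Given a permutation $\Pi$ of $[N]=\{1,\dots,N\}$ and a noise level $\sigma=\sigma(N)>0$, we observe $A$ and the matrix $B$ with entries
\begin{equation}\label{model}
B_{ij}=(A+\sigma H)_{\Pi(i)\Pi(j)}.
\end{equation}
For $1\le K\le N$, consider the following procedure.

\medskip
\noindent\textbf{Algorithm \emph{UME}$(K)$.}
\begin{enumerate}
\item Compute unit eigenvectors $v_1,\dots,v_K$ of $A$ and $v_1',\dots,v_K'$ of $B$ for their $K$ largest eigenvalues, taken in decreasing order.
\item Form the scores $M_{ij}=\sum_{k\le K}|v_k(i)|\,|v'_k(j)|$.
\item Return a permutation $\hat\Pi$ that maximizes $\sum_jM_{\hat\Pi(j),j}$.
\end{enumerate}
Umeyama's algorithm is \emph{UME}$(N)$. Our results hold however ties are broken.

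\section{Notations, main results and outline of the proof}

\subsection{Notations and known estimates}\label{sec:not}
Relabeling $B$ only permutes the columns of $M$, so in all proofs we take $\Pi=\mathrm{Id}$ and $B=A+\sigma H$.
\begin{itemize}
\item The eigenvalues of $A$ and $B$ are $\lambda_1>\dots>\lambda_N$ and $\lambda'_1>\dots>\lambda'_N$. The eigenvectors are given independent uniform signs, and are the columns of $V$ and $V'$. We set
\[
O=V^TV',\qquad O_{jk}=\langle v_j,v'_k\rangle,\qquad T=\sum_{k=1}^NO_{kk}^2,\qquad \rho=(1+\sigma^2)^{-1/2}.
\]
Thus $\rho B$ is a GOE matrix whose entries have correlation $\rho$ with those of $A$.
\item The fraction of correct matches is $\mathcal L(\hat\Pi,\Pi)=\frac1N\#\{i:\hat\Pi(i)=\Pi(i)\}$.
\item We write $\|\cdot\|$ for Euclidean (or Frobenius) norms and $\|\cdot\|_{\rm op}$ for the operator norm. The letters $c,C$ denote positive constants.
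\item An event holds w.h.p.\ if its probability tends to $1$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\PP(|X|>N^\eps Y)\le N^{-D}$ for all $\eps,D>0$ and $N$ large, uniformly in any indices involved.
\item Let $\rsc(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and $G(x)=\int_x^\infty\rsc$. Define $\gamma_k\in[-2,2]$ by $G(\gamma_k)=k/N$, and set $\hat k=\min(k,N+1-k)$ and $\delta_k=N^{-2/3}\hat k^{-1/3}$. The spacing $\gamma_k-\gamma_{k+1}$ is of order $\delta_k$.
\item Let $h(x)=|x|-\sqrt{2/\pi}$. For standard Gaussian variables $g,g'$ with correlation $z$,
\[
\psi(z):=\E\, h(g)h(g')=\tfrac2\pi\big(\sqrt{1-z^2}+z\arcsin z-1\big),\qquad \psi'(z)=\E\sgn(g)\sgn(g').
\]
The Taylor coefficients of $\psi$ are nonnegative, and $z^2/\pi\le\psi(z)\le z^2/\pi+z^4$. We set $\beta=\psi(1)=1-2/\pi$.
\end{itemize}

We use three known estimates. The first two are proved for generalized Wigner matrices, a class that contains $(1+1/N)^{-1/2}A$.
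\begin{itemize}
\item[(R)] \emph{Rigidity} \cite[Theorem 2.2]{EYY}: $\lambda_k-\gamma_k\prec\delta_k$. Consequently $G(\lambda_k)-k/N\prec1/N$.
\item[(L)] \emph{Level repulsion} \cite[Appendix B]{BL}: for each $\eps>0$, $\max_{k\le N/2}\PP(\lambda_k-\lambda_{k+1}\le N^{-\eps}\delta_k)\to0$.
\item[(P)] \emph{Gaussian Poincar\'e inequality} \cite{Pis}: if $F$ is a locally Lipschitz function of a standard Gaussian vector and $p\ge2$, then $\E|F-\E F|^p\le C_p\,\E\|\nabla F\|^p$.
\end{itemize}
Whenever we apply (P), every moment of $\|\nabla F\|$ is bounded by the corresponding power of $N^C$. In that case $\|\nabla F\|\prec N^a$ implies $F-\E F\prec N^a$.

\subsection{Main results and outline of the proof}

\begin{theorem}[Zero-one laws for Umeyama's algorithm]\label{thm:main}
Let $\hat\Pi$ be the output of UME$(N)$ in model \eqref{model}, and let
\[
\alpha_N=(\pi-2)^2\,\sigma^4N\log N .
\]
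\begin{itemize}
\item[$(i)$] If $\limsup\alpha_N<1$ then $\PP(\hat\Pi=\Pi)\to1$. If $\liminf\alpha_N>1$ then $\PP(\hat\Pi=\Pi)\to0$.
\item[$(ii)$] If $\limsup\alpha_N<2$ then $\mathcal L(\hat\Pi,\Pi)\to1$ in $L^1$. If $\liminf\alpha_N>2$ then $\mathcal L(\hat\Pi,\Pi)\to0$ in $L^1$.
\end{itemize}
\end{theorem}

Both thresholds are therefore at $\sigma$ of order $(N\log N)^{-1/4}$. The next result shows that a truncated version does polynomially better when $\kappa<1/2$.

\begin{theorem}[Fewer eigenvectors]\label{thm:trunc}
Fix $\kappa\in(0,1]$ and $\eps>0$. If $\sigma\le N^{-(1+\kappa)/6-\eps}$, then UME$(\lceil N^\kappa\rceil)$ returns $\Pi$ w.h.p.
\end{theorem}

\begin{remark}
Passing from one eigenvector to $N^\kappa$ of them, with $\kappa$ small, thus brings the exponent $7/6$ of \emph{EIG1} arbitrarily close to $1/6$, with no search over signs. For $\sigma\ge N^{-1/6+\eps}$, all the overlaps $O_{jk}$ vanish, by Lemma \ref{lem:flat} below. We do not claim that the dependence on $\kappa$ in Theorem \ref{thm:trunc} is optimal.
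\end{remark}

Theorem \ref{thm:main} rests on three propositions. The first one identifies the scalar that measures the signal.

\begin{proposition}[Total overlap]\label{prop:T}
For all $N\ge2$ and $\sigma>0$,
\begin{equation}\label{eq:moments}
\E T\le\frac1{1-\rho},\qquad \E T^2\le\frac1{(1-\rho)^2}+\frac1{1-\rho}.
\end{equation}
If $\sigma\to0$ and $\sigma\ge N^{-1/2+\eps}$ for some $\eps>0$, then $\sigma^2T\to2$ in $L^2$.
\end{proposition}

The second one says that, given $O$, small blocks of the score matrix look Gaussian, even far in the tails. Call a smooth function $\Phi:\R^{r\times r}\to(0,1]$ \emph{tame} if its partial derivatives of orders $1$, $2$ and $3$ are bounded pointwise, in absolute value, by $(\log N)^{10}\Phi$. Let $Z$ be an $r\times r$ matrix of i.i.d.\ standard Gaussian variables. We say that a sequence of $N\times N$ random matrices $W$ is \emph{locally Gaussian with signal} $\mu=\mu(N)\ge0$ if, for all fixed $r$ and $D$,
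\begin{equation}\label{eq:LG}
\E\,\Phi\big((W_{ij})_{i,j\in S}\big)=(1+o(1))\,\E\,\Phi(\mu I_r+Z)+O(N^{-D}),
\end{equation}
uniformly over tame $\Phi$ and sets $S\subset[N]$ of size $r$. This is our toy model.

Call an orthogonal matrix $O$ \emph{flat} if $\sum_kO_{kk}^2\le N^{3/5}$ and there is a set $\cE\subset[N]$, with $|\cE|\le N^{2/5}$, such that $|O_{jk}|\le N^{-1/30}$ for all $j\in[N]$ and $k\notin\cE$. Define the centered scores
\begin{equation}\label{eq:S}
S^K_{ij}=\sum_{k\le K}h\big(\sqrt Nv_k(i)\big)\,h\big(\sqrt Nv'_k(j)\big).
\end{equation}
The difference $S^K_{ij}-NM_{ij}$ is a function of $i$ plus a function of $j$. Hence $S^K$ and $M$ have the same optimal assignments.

\begin{proposition}[Gaussian representation]\label{prop:gauss}
Conditionally on $O$, along any sequence of flat matrices, $W=S^N/(\beta\sqrt N)$ is locally Gaussian with signal
\[
\mu(O)=\frac1{\beta\sqrt N}\sum_{k=1}^N\psi(O_{kk}).
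\]
\end{proposition}

The third one solves the toy model. Call a permutation $\omega$ \emph{optimal} if it maximizes $\sum_iW_{i\omega(i)}$.

\begin{proposition}[Zero-one laws in the toy model]\label{prop:toy}
Let $W$ be locally Gaussian with signal $\mu$, and fix $\eps\in(0,1)$.
\begin{itemize}
\item[$(a)$] If $\mu^2\ge(4+\eps)\log N$, then w.h.p.\ the identity is the only optimal permutation.
\item[$(b)$] If $\mu^2\le(4-\eps)\log N$, then w.h.p.\ the identity is not optimal.
\item[$(c)$] If $\mu^2\ge(2+\eps)\log N$, then w.h.p.\ every optimal permutation has $N-o(N)$ fixed points.
\item[$(d)$] If $\mu^2\le(2-\eps)\log N$, then w.h.p.\ every optimal permutation has $o(N)$ fixed points.
\end{itemize}
\end{proposition}

When $W-\mu I$ has i.i.d.\ Gaussian entries, these are the known thresholds of planted matching \cite{DCK,DWXY}. The point here is that they follow from \eqref{eq:LG} alone. Together, the propositions give $\mu\approx T/((\pi-2)\sqrt N)$ and $T\approx2/\sigma^2$, so that $\mu^2\approx(4/\alpha_N)\log N$.

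\paragraph{Organization of the paper.}
Section \ref{sec:eig} deals with the eigenvectors and Section \ref{sec:toy} with the toy model. The two theorems are proved in Section \ref{sec:final}. Appendix \ref{app:A} contains the proofs of three lemmas on overlaps, and Appendix \ref{app:B} that of Proposition \ref{prop:gauss}.

\section{Behavior of the eigenbases of correlated matrices}\label{sec:eig}

\subsection{Computation of the total overlap}
As in Chatterjee's work on the chaos of the top eigenvector \cite{Cha}, we use Hermite expansions. Let $F$ be a square-integrable map from symmetric matrices to a Euclidean or Hermitian space. Write $\|F\|_{L^2}^2=\E\|F(A)\|^2$. Let $F_d$ be the Hermite component of $F$ of degree $d$, and $F_{\le d}$ its orthogonal projection on polynomial maps of degree at most $d$. Mehler's formula gives
\begin{equation}\label{eq:mehler}
\cQ(F):=\E\langle F(A),F(\rho B)\rangle=\sum_{d\ge0}\rho^d\|F_d\|_{L^2}^2=(1-\rho)\sum_{d\ge0}\rho^d\|F_{\le d}\|_{L^2}^2 .
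\end{equation}
For Lipschitz $F$, with differential $dF$, we also have
\begin{equation}\label{eq:dir}
\cD(F):=\sum_{d\ge0}d\,\|F_d\|_{L^2}^2=\E\|dF(A)[H]\|^2 .
\end{equation}

Let $P_k(A)=v_kv_k^T$. Since $\langle P_j(A),P_k(\rho B)\rangle=O_{jk}^2$,
\begin{equation}\label{eq:TQ}
\E T=\sum_k\cQ(P_k),\qquad \E T^2=\sum_{k,l}\cQ(P_k\otimes P_l).
\end{equation}
We bound these sums by counting dimensions. The reduction to equivariant polynomials is standard in low-degree estimation; see \cite{MW,Sem}.

\begin{lemma}\label{lem:dim}
For every $d\ge0$,
\[
\sum_k\|(P_k)_{\le d}\|_{L^2}^2\le d+1,\qquad \sum_{k,l}\|(P_k\otimes P_l)_{\le d}\|_{L^2}^2\le\binom{d+2}2+d+1 .
\]
\end{lemma}

\begin{proof}
Call $F$ \emph{equivariant} if $F(UAU^T)=UF(A)U^T$ for all orthogonal $U$. The GOE law and the degree of a polynomial are invariant under conjugation, so $F_{\le d}$ is equivariant whenever $F$ is. For each $A$, let $\mathcal V(A)$ be the space of values $F(A)$ of equivariant polynomial maps of degree at most $d$. Let $R(A)$ be the orthogonal projection on $\mathcal V(A)$. For equivariant $F$,
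\[
\|F_{\le d}\|_{L^2}^2=\E\langle F(A),F_{\le d}(A)\rangle=\E\langle R(A)F(A),F_{\le d}(A)\rangle ,
\]
so $\|F_{\le d}\|_{L^2}^2\le\E\|R(A)F(A)\|^2$ by the Cauchy--Schwarz inequality.

The matrices $P_k(A)$ are orthonormal. Let $R'(A)$ be the projection on their span. The eigenvalues of $R'RR'$ lie in $[0,1]$, hence
\[
\sum_k\|R(A)P_k(A)\|^2=\Tr(R'RR')\le\dim R'(A)\mathcal V(A).
\]
The right-hand side is the dimension of the space of vectors $(\langle F(A),P_k(A)\rangle)_{k}$, where $F$ ranges over equivariant polynomial maps of degree at most $d$. By equivariance, $\langle F(A),P_k(A)\rangle=F(\diag\lambda)_{kk}$.

The polynomial $F(\diag z)_{11}$ has degree at most $d$ and is symmetric in $z_2,\dots,z_N$. Express it in terms of $z_1$ and the power sums $\sum_{j\ge2}z_j^m=\sum_{j\ge1}z_j^m-z_1^m$. It takes the form $\sum_{a\le d}c_a(z)z_1^a$, with each $c_a$ symmetric in all $N$ variables. Equivariance under permutation matrices then gives
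\[
F(\diag\lambda)_{kk}=\sum_{a\le d}c_a(\lambda)\lambda_k^a\qquad\text{for all }k.
\]
For fixed $\lambda$, these vectors span a space of dimension at most $d+1$. This proves the first bound.

For the second bound, repeat the argument with the orthonormal family $P_k\otimes P_l$, the group acting on both factors. The polynomials that appear are now symmetric in all variables other than $z_k,z_l$. So $\langle F(A),P_k\otimes P_l\rangle$ has the form $\sum_{a+b\le d}c_{ab}(\lambda)\lambda_k^a\lambda_l^b$ for $k\ne l$, and the form $\sum_{a\le d}c'_a(\lambda)\lambda_k^a$ for $k=l$. The dimension is at most $\binom{d+2}2+d+1$.
\end{proof}

The resulting bound on $\E T$ is asymptotically tight, as we show in Appendix \ref{app:lower}.

\begin{lemma}\label{lem:lower}
If $\sigma\to0$ and $\sigma\ge N^{-1/2+\eps}$ for some $\eps>0$, then $\liminf\sigma^2\,\E T\ge2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:T}]
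We have $\sum_d(d+1)\rho^d=(1-\rho)^{-2}$ and $\sum_d\binom{d+2}2\rho^d=(1-\rho)^{-3}$. So \eqref{eq:moments} follows from \eqref{eq:mehler}, \eqref{eq:TQ} and Lemma \ref{lem:dim}. When $\sigma\to0$ we have $1-\rho\sim\sigma^2/2$, hence $\limsup\E(\sigma^2T)^2\le4$. With Lemma \ref{lem:lower}, this gives $\E(\sigma^2T-2)^2\to0$.
\end{proof}

We also need two estimates on individual overlaps, proved in Appendices \ref{app:flat} and \ref{app:stable}. They show that the $k$-th eigenvector decorrelates when $\sigma$ crosses $\sqrt N\delta_k=N^{-1/6}\hat k^{-1/3}$.

\begin{lemma}\label{lem:flat}
For all $\sigma>0$ and all $j,k$, we have $O_{jk}^2\prec(1+\sigma^{-2})N\delta_k^2$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Fix $\eps>0$. Then $\E O_{kk}^2\to1$, uniformly over $k\le N/2$ such that $\sigma\le N^{-\eps}\sqrt N\delta_k$.
\end{lemma}

\subsection{Gaussian representation of the scores}
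The following is the analogue, for the full eigenbasis, of the invariance lemma of \cite{GLM}.

\begin{lemma}\label{lem:haar}
The matrix $V$ is Haar distributed and independent of $O$.
\end{lemma}

\begin{proof}
For a fixed orthogonal $U$, the pairs $(UAU^T,UHU^T)$ and $(A,H)$ have the same law. Hence so do $(UV,UV')$ and $(V,V')$, and therefore $(UV,O)$ and $(V,O)$. Averaging over a Haar distributed $U$ gives the claim.
\end{proof}

Let $x_i\in\R^N$ be $\sqrt N$ times the $i$-th row of $V$. Since $V'=VO$, the vector $y_i=O^Tx_i$ is $\sqrt N$ times the $i$-th row of $V'$. Thus $S^K_{ij}=\sum_{k\le K}h(x_i(k))h(y_j(k))$.

Fix $O$ and an integer $r$. By Lemma \ref{lem:haar}, any $r$ of the $x_i$ can be generated by applying the Gram--Schmidt process to independent standard Gaussian vectors $g_1,\dots,g_r$. The entries of their Gram matrix are $N\delta_{il}+O_\prec(\sqrt N)$. With $g'_l=O^Tg_l$, we therefore have
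\begin{equation}\label{eq:GS}
x_i=g_i+\sum_{l\le r}e_{il}g_l,\qquad y_i=g'_i+\sum_{l\le r}e_{il}g'_l,\qquad e_{il}\prec N^{-1/2}.
\end{equation}
This already gives a rough description of the scores, valid for every $O$.

\begin{lemma}\label{lem:rough}
Conditionally on $O$, and uniformly in $O$ and $K\le N$,
\[
S^K_{ij}=\delta_{ij}\sum_{k\le K}\psi(O_{kk})+O_\prec(\sqrt K).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:GS}, replacing $(x_i,y_j)$ with $(g_i,g'_j)$ changes the sum by $O_\prec(KN^{-1/2})$, and $KN^{-1/2}\le\sqrt K$. The new sum has mean $\delta_{ij}\sum_{k\le K}\psi(O_{kk})$. Since $h$ is $1$-Lipschitz and $O$ is orthogonal, its gradient has norm at most
\[
\Big(\sum_{k\le K}h(g_i(k))^2\Big)^{1/2}+\Big(\sum_{k\le K}h(g'_j(k))^2\Big)^{1/2}\prec\sqrt K .
\]
We conclude by (P).
\end{proof}

Proposition \ref{prop:gauss} sharpens this lemma for flat $O$. Its proof also starts from \eqref{eq:GS}, and is given in Appendix \ref{app:B}.

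\section{Analysis of the toy model}\label{sec:toy}

\subsection{Test functions}
Let $\vartheta(x)=(1+e^{-x\log^2N})^{-1}$, a smoothed indicator of $[0,\infty)$. It satisfies
\[
|\vartheta^{(m)}|\le C(\log N)^{2m}\vartheta\quad(m\le3),\qquad \tfrac12\one_{x\ge0}\le\vartheta(x)\le\one_{x\ge-1}+e^{-\log^2N}.
\]
Hence, for $N$ large, any product of a bounded number of factors $\vartheta(\ell(\cdot)-\tau)$ is tame, where each $\ell$ is a fixed linear form and each $\tau$ is an arbitrary real number. In particular \eqref{eq:LG} gives, for any fixed linear form $\ell$ on an $r\times r$ principal block,
\begin{equation}\label{eq:tail}
\PP(\ell(W)\ge\tau)\le3\,\PP\big(\ell(\mu I_r+Z)\ge\tau-1\big)+O(N^{-D}).
\end{equation}
We write $\E_Z$ for expectations in the model where $W-\mu I$ has i.i.d.\ standard Gaussian entries. The \emph{gain} of an arc $(i,j)$, $i\neq j$, is $W_{ij}-W_{ii}$. The score of a permutation minus that of the identity is the total gain of the arcs of its nontrivial cycles. Counting cycles of positive gain is a classical approach to planted matchings; see for instance \cite{KNW}.

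\subsection{Zero-one laws for the optimal assignment}

\begin{proof}[Proof of Proposition \ref{prop:toy}]
\underline{Case $(a)$.} Fix an integer $L>8/\eps$. If a permutation other than the identity is optimal, one of its nontrivial cycles has nonnegative gain. If this cycle has more than $L$ arcs then, by averaging, some $L$ consecutive arcs of it have nonnegative gain. So it suffices to rule out cycles with at most $L$ arcs and paths with exactly $L$ arcs.

In the Gaussian model, the gain of a given cycle or path with $m\le L$ arcs has law $\mathcal N(-m\mu,2m)$. By \eqref{eq:tail}, the true gain is nonnegative with probability at most
\[
3e^{-(m\mu-1)^2/(4m)}+O(N^{-D})=O\big(N^{-(1+\eps/8)m}\big).
\]
There are at most $N^m$ cycles with $m$ arcs, and at most $N^{L+1}$ paths with $L$ arcs. A union bound concludes.

\medskip
\underline{Case $(b)$.} Let $\Gamma_{ij}=W_{ij}+W_{ji}-W_{ii}-W_{jj}$, $Y_{ij}=\vartheta(\Gamma_{ij}-1)$ and $Y=\sum_{i<j}Y_{ij}$. If the identity is optimal, then all $\Gamma_{ij}\le0$, and so $Y\le N^2e^{-\log^2N}\le1$.

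In the Gaussian model, $\Gamma_{12}$ has law $\mathcal N(-2\mu,4)$ and $\Gamma_{12}+\Gamma_{13}$ has law $\mathcal N(-4\mu,10)$. Hence
\[
q:=\E_ZY_{12}\ge e^{-\mu^2/2}N^{-o(1)},\qquad q':=\E_ZY_{12}Y_{13}\le e^{-4\mu^2/5}+e^{-\log^2N}.
\]
Variables $Y_{ij}$ indexed by disjoint pairs are independent in that model. By \eqref{eq:LG}, $\E Y\sim\binom N2q\to\infty$ and
\[
\E Y^2\le(1+o(1))(\E Y)^2+CN^3q'+CN^2q .
\]
Moreover $N^3q'/(N^2q)^2\le e^{\mu^2/5}N^{-1+o(1)}\to0$. By Chebyshev's inequality, $Y>1$ w.h.p.

\medskip
\underline{Case $(c)$.} Let $\tau_m=\sqrt{(2+m\eps/3)\log N}$ for $m=1,2$. Call $i$ \emph{bad} if $W_{ii}\le\tau_2$ or $\max_{j\ne i}W_{ij}\ge\tau_1$. By \eqref{eq:tail}, each index is bad with probability $o(1)$, uniformly. So the number $n_0$ of bad indices is $o(N)$ w.h.p. Also by \eqref{eq:tail}, w.h.p.\ all off-diagonal entries are at most $3\sqrt{\log N}$ and all diagonal entries are at least $-3\sqrt{\log N}$. If an optimal permutation moves $n$ points, its total gain then satisfies
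\[
0\le\text{gain}\le-(\tau_2-\tau_1)(n-n_0)+6n_0\sqrt{\log N}.
\]
Hence $n\le C_\eps n_0=o(N)$.

\medskip
\underline{Case $(d)$.} Let $\tau=\sqrt{(2-\eps/2)\log N}$. We show that the directed graph of entries above $\tau$ has no large empty block. As for sparse quasi-random graphs \cite{CG}, this follows from counting closed walks of a fixed length.

For $i\ne j$ let $a_{ij}=\vartheta(W_{ij}-\tau-1)$, and set $p=\E_Za_{12}=N^{-1+\eps/4+o(1)}$. Let $\Xi$ and $\Xi_+$ be the matrices with zero diagonal and off-diagonal entries $a_{ij}-p$ and $a_{ij}+p$. Fix an integer $m>8/\eps$. Expand $\Tr(\Xi\Xi^T)^m$ into monomials in $p$ and the $a_{ij}$. Each monomial involves at most $2m$ indices, so \eqref{eq:LG} applies to it. The absolute values of the monomials add up to $\Tr(\Xi_+\Xi_+^T)^m$, whence
\begin{equation}\label{eq:trace}
\E\Tr(\Xi\Xi^T)^m\le\E_Z\Tr(\Xi\Xi^T)^m+o(1)\,\E_Z\Tr(\Xi_+\Xi_+^T)^m+o(1).
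\end{equation}
In the Gaussian model, the entries of $\Xi$ are independent, centered, bounded by $1$ and of variance at most $p$. The matrix Bernstein inequality \cite{Tro} gives
\[
\E_Z\Tr(\Xi\Xi^T)^m\le N\,\E_Z\|\Xi\|_{\rm op}^{2m}\le CN(Np\log N)^m=o\big((Np)^{2m}\big).
\]
The Schatten $2m$-norm of $\Xi_+-\Xi$ is at most $4Np$, so $\E_Z\Tr(\Xi_+\Xi_+^T)^m=O((Np)^{2m})$. By \eqref{eq:trace} and Markov's inequality, $\|\Xi\|_{\rm op}=o(Np)$ w.h.p.

By \eqref{eq:tail}, w.h.p.\ only $o(N)$ indices satisfy $W_{ii}\ge\tau$. Take an optimal permutation, and let $\mathcal F$ be the set of its fixed points with $W_{ii}<\tau$. The directed graph on $\mathcal F$ with arcs $\{(i,j):W_{ij}\ge\tau\}$ has no cycle, because a cycle would strictly improve the score. So $\mathcal F$ can be ordered in such a way that all arcs point forward.

Let $\mathcal F_1$ and $\mathcal F_2$ consist of the first and the last $n=\lfloor|\mathcal F|/2\rfloor$ elements. For $i\in\mathcal F_2$ and $j\in\mathcal F_1$ we have $W_{ij}<\tau$, hence $a_{ij}\le e^{-\log^2N}\le p/2$. Therefore
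\[
n^2p/2\le|\one_{\mathcal F_2}^T\,\Xi\,\one_{\mathcal F_1}|\le n\|\Xi\|_{\rm op},
\]
and $n=o(N)$.
\end{proof}

\section{Analysis of Umeyama's method}\label{sec:final}

If $\min_iS^K_{ii}>\max_{i\ne j}S^K_{ij}$, the identity is the only optimal assignment. Recall that $\psi(z)\ge z^2/\pi$. By Lemma \ref{lem:rough} and a union bound, \emph{UME}$(K)$ thus returns the identity w.h.p.\ as soon as, for some $\eta>0$,
\begin{equation}\label{eq:suff}
\sum_{k\le K}O_{kk}^2\ge N^\eta\sqrt K\qquad\text{w.h.p.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Let $K=\lceil N^\kappa\rceil$, $\eps'=\min(\eps,\kappa/4)$ and $n=\lceil N^{\kappa/2+\eps'}\rceil$. For $N$ large, $n\le\min(K,N/2)$. For $k\le n$ we have $\sqrt N\delta_k\ge cN^{-(1+\kappa)/6-\eps/3}$, hence $\sigma\le N^{-\eps/2}\sqrt N\delta_k$. Lemma \ref{lem:stable} gives $\E\sum_{k\le n}(1-O_{kk}^2)=o(n)$. By Markov's inequality, $\sum_{k\le n}O_{kk}^2\ge n/2$ w.h.p., which implies \eqref{eq:suff}.
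\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to subsequences, we may assume that $\alpha_N\to\alpha\in[0,\infty]$, that $\sigma$ has a limit in $[0,\infty]$, and that one of the following cases holds for all $N$.

\medskip
\underline{Case $\sigma\le N^{-0.35}$.} Here $\alpha=0$, and Theorem \ref{thm:trunc} with $\kappa=1$ gives exact recovery.

\medskip
\underline{Case $N^{-0.35}<\sigma\le N^{-0.26}$.} Again $\alpha=0$. By Proposition \ref{prop:T}, $T\ge\sigma^{-2}\ge N^{0.52}$ w.h.p. So \eqref{eq:suff} holds with $K=N$.

\medskip
\underline{Case $\sigma>N^{-0.26}$.} By \eqref{eq:moments}, $\E T\le C(1+\sigma^{-2})\le CN^{0.52}$, so $T\le N^{3/5}$ w.h.p. Let $\cE=\{k:\hat k\le N^{2/5}/2\}$. For $k\notin\cE$, Lemma \ref{lem:flat} gives
\[
O_{jk}^2\prec N^{0.52-1/3-4/15}=N^{-0.08}.
\]
Since $0.08>1/15$, the matrix $O$ is flat w.h.p.

For flat $O$ we have $\sum_kO_{kk}^4\le N^{2/5}+N^{-1/15}T$. As $\pi\beta=\pi-2$, this yields
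\[
\mu(O)=(1+o(1))\frac{T}{(\pi-2)\sqrt N}+o(1).
\]
If $\sigma\to0$, Proposition \ref{prop:T} shows that $\mu(O)^2/\log N\to4/\alpha$ in probability, with the limit taken in $[0,\infty]$. Otherwise $\alpha=\infty$ and $\E T=O(1)$, so the same conclusion holds.

Propositions \ref{prop:gauss} and \ref{prop:toy} apply to every sequence of flat matrices. Their conclusions are therefore uniform over flat $O$ with $\mu(O)$ in the stated range, and we can integrate over $O$. The conditions $4/\alpha>4$, $4/\alpha<4$, $4/\alpha>2$ and $4/\alpha<2$ lead respectively to cases $(a)$, $(b)$, $(c)$ and $(d)$ of Proposition \ref{prop:toy}. Note that $\hat\Pi^{-1}$ is optimal for $W$ and has the same fixed points as $\hat\Pi$. Since $\mathcal L$ is bounded, its convergence in probability implies convergence in $L^1$.
\end{proof}

\appendix

\section{Proofs of the overlap lemmas of Section \ref{sec:eig}}\label{app:A}

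\subsection{Proof of Lemma \ref{lem:lower}}\label{app:lower}
Set $t=-\log\rho\sim\sigma^2/2$, so that $t\to0$ and $1/t\le3N^{1-2\eps}$. We must show that $\liminf t\,\E T\ge1$.

Fix a compact interval $I\subset(-2,2)$ and a smooth nonzero function $w:\R\to[0,1]$ supported in $G(I)$. Put $w_2=\int w^2$. Fix also $\eta,L>0$, and let $m_\eta$ be the maximum of $\rsc$ on the $\eta$-neighborhood of $I$. Constants below may depend on these choices.

\medskip
\noindent\textbf{Step 1: Fourier decomposition in the index.}
For $s\in\R$ let $F^s=\sum_kw(k/N)e^{\mathrm isk/N}P_k$. Then
\[
\cQ(F^s)=\sum_{j,k}w(j/N)w(k/N)e^{\mathrm is(j-k)/N}\,\E O_{jk}^2,
\]
and this is nonnegative by \eqref{eq:mehler}. Integrating over $s$, for $N$ large,
\begin{equation}\label{eq:fourier}
\sum_kw(k/N)^2\,\E O_{kk}^2=\frac1{2\pi N}\int_{-\pi N}^{\pi N}\cQ(F^s)\,ds\ge\frac1{2\pi N}\int_{|s|\le L/t}\cQ(F^s)\,ds .
\end{equation}
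All estimates below are uniform in $|s|\le L/t$.

Let $\varphi(x)=w(G(x))e^{\mathrm isG(x)}$, which is smooth, and consider the map $\tilde F^s(A)=\varphi(A)=\sum_k\varphi(\lambda_k)P_k$. By (R), the coefficients of $F^s$ and $\tilde F^s$ differ by $O_\prec((1+|s|)/N)=O_\prec(N^{-2\eps})$. They are also bounded by $1$. Hence $\|F^s-\tilde F^s\|_{L^2}^2=o(N)$, and
\begin{equation}\label{eq:close}
\|\tilde F^s\|_{L^2}^2=Nw_2+o(N),\qquad \cQ(F^s)=\cQ(\tilde F^s)+o(N).
\end{equation}

\medskip
\noindent\textbf{Step 2: the Dirichlet form.}
Let $\varphi[x,y]=(\varphi(x)-\varphi(y))/(x-y)$, with $\varphi[x,x]=\varphi'(x)$. In the eigenbasis of $A$, the matrix $d\tilde F^s(A)[H]$ has entries $\varphi[\lambda_j,\lambda_k]\langle v_j,Hv_k\rangle$. By \eqref{eq:dir},
\[
\cD(\tilde F^s)=\frac1N\E\sum_{j,k}|\varphi[\lambda_j,\lambda_k]|^2+O(1+s^2).
\]
Put $p_j=G(\lambda_j)$ and $\Theta(u)=|e^{\mathrm isu}-1|^2/u^2$. Write
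\[
\varphi(\lambda_j)-\varphi(\lambda_k)=w(p_j)(e^{\mathrm isp_j}-e^{\mathrm isp_k})+(w(p_j)-w(p_k))e^{\mathrm isp_k}.
\]
The second term is $O(|\lambda_j-\lambda_k|)$, and so is the first one if $|\lambda_j-\lambda_k|>\eta$. If $w(p_j)\ne0$ and $|\lambda_j-\lambda_k|\le\eta$, then $|p_j-p_k|\le m_\eta|\lambda_j-\lambda_k|$. In all cases,
\[
|\varphi[\lambda_j,\lambda_k]|^2\le(1+\eta)m_\eta^2\,w(p_j)^2\,\Theta(p_j-p_k)+C .
\]

The function $\Theta$ has integral $2\pi|s|$ and total variation $O(s^2)$. By (R), the empirical distribution function of the $p_k$ is uniformly within $O_\prec(1/N)$ of that of the uniform law on $[0,1]$. Hence
\[
\frac1N\sum_k\Theta(p_j-p_k)\le2\pi|s|+O_\prec(s^2/N).
\]
Now $s^2/N\le3L^2N^{-2\eps}/t$ and $t\to0$. It follows that
\[
\cD(\tilde F^s)\le Nw_2\big(2\pi(1+\eta)m_\eta^2|s|+o(1/t)\big).
\]

\medskip
\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:mehler}, \eqref{eq:dir} and Jensen's inequality, every Lipschitz $F\neq0$ satisfies
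\[
\cQ(F)\ge\|F\|_{L^2}^2\exp\big(-t\,\cD(F)/\|F\|_{L^2}^2\big).
\]
With \eqref{eq:close} and Step 2, this gives $\cQ(F^s)\ge Nw_2\big(e^{-2\pi(1+\eta)m_\eta^2t|s|}-o(1)\big)$. Insert this in \eqref{eq:fourier}, and let $N\to\infty$, then $L\to\infty$ and $\eta\to0$:
\[
\liminf\ t\sum_kw(k/N)^2\,\E O_{kk}^2\ge\frac{w_2}{2\pi^2\max_I\rsc^2}.
\]
We can choose $w$ so that $w_2$ is arbitrarily close to $\int_I\rsc$. Summing over finitely many disjoint short intervals $I$ that nearly exhaust $(-2,2)$, we obtain
\[
\liminf\ t\,\E T\ge\frac1{2\pi^2}\int_{-2}^2\frac{dx}{\rsc(x)}=\frac1\pi\int_{-2}^2\frac{dx}{\sqrt{4-x^2}}=1 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:flat}}\label{app:flat}
We follow the delocalization argument of \cite{ESY}. The columns of $O$ are the eigenvectors of $\diag(\lambda)+\sigma V^THV$, and $V^THV$ is a GOE matrix independent of $\lambda$. Remove row and column $j$ from this matrix. Let $\nu_1\ge\dots\ge\nu_{N-1}$ be the eigenvalues of the minor, with orthonormal eigenvectors $u_a$. In the basis $(u_a)$, the off-diagonal part of the removed column has coordinates $\sigma\xi_a/\sqrt N$, where the $\xi_a$ are i.i.d.\ standard Gaussian.

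Let $o$ be the $k$-th column of $O$ with its $j$-th entry removed. The eigenvector equation gives
\[
(\lambda'_k-\nu_a)\langle u_a,o\rangle=\sigma N^{-1/2}O_{jk}\,\xi_a .
\]
Let $J=\{a\in[N-1]:|a-k|\le\log^2N\}$. Square, sum over $a\in J$, and use $\|o\|\le1$:
\[
\frac{\sigma^2}N\,O_{jk}^2\sum_{a\in J}\xi_a^2\le\max_{a\in J}(\lambda'_k-\nu_a)^2 .
\]
By interlacing, $\lambda'_{a+1}\le\nu_a\le\lambda'_a$. By (R) applied to $\rho B$, the right-hand side is therefore $O_\prec(\delta_k^2/\rho^2)$. Also $\sum_{a\in J}\xi_a^2\ge1$ outside an event of probability $O(e^{-c\log^2N})$. Since $(\rho\sigma)^{-2}=1+\sigma^{-2}$, the claim follows. \qed

\subsection{Proof of Lemma \ref{lem:stable}}\label{app:stable}
Let $\Delta=N^{-\eps/3}\delta_k$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define the Lipschitz map
\[
F(A)=\chi\Big(\frac{\lambda_{k-1}-\lambda_k}\Delta\Big)\chi\Big(\frac{\lambda_k-\lambda_{k+1}}\Delta\Big)P_k(A),
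\]
where the first factor is omitted if $k=1$. By (L), $\|F-P_k\|_{L^2}=o(1)$. By \eqref{eq:mehler} and $1-\rho^d\le d\sigma^2$,
\[
1-\E O_{kk}^2=\tfrac12\E\|P_k(A)-P_k(\rho B)\|^2=\tfrac12\E\|F(A)-F(\rho B)\|^2+o(1)\le\sigma^2\cD(F)+o(1).
\]
The first-order perturbation formulas are
\[
d\lambda_j[H]=\langle v_j,Hv_j\rangle,\qquad dv_k[H]=\sum_{j\ne k}\frac{\langle v_j,Hv_k\rangle}{\lambda_k-\lambda_j}v_j .
\]
On the support of $F$, all the denominators are at least $\Delta$ in absolute value. So \eqref{eq:dir} gives
\[
\cD(F)\le\frac CN\Big(\Delta^{-2}+\E\sum_{j\ne k}\max(|\lambda_k-\lambda_j|,\Delta)^{-2}\Big).
\]
The indices with $|j-k|\le N^{\eps/3}$ contribute at most $2N^{\eps/3}\Delta^{-2}=2N^\eps\delta_k^{-2}$ to the sum.

For the other indices we use $|\gamma_j-\gamma_k|\ge cN^{-2/3}|j^{2/3}-k^{2/3}|$. This implies both
\[
|\gamma_j-\gamma_k|\ge c|j-k|^{2/3}\max(\delta_j,\delta_k)\qquad\text{and}\qquad\sum_{j\ne k}(\gamma_j-\gamma_k)^{-2}\le C\delta_k^{-2};
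\]
for $j>3N/4$ the first bound is immediate, since then $|\gamma_j-\gamma_k|\ge c$. By (R) and the first bound, $|\lambda_j-\lambda_k|\ge|\gamma_j-\gamma_k|/2$ for all $|j-k|>N^{\eps/3}$, outside an event of probability $O(N^{-D})$. These indices therefore contribute $O(\delta_k^{-2})$. Altogether,
\[
\sigma^2\cD(F)\le C\sigma^2N^\eps/(N\delta_k^2)\le CN^{-\eps},
\]
which proves the lemma. \qed

\section{Proof of Proposition \ref{prop:gauss}}\label{app:B}
Fix a flat $O$ and a tame $\Phi$, and write $\mu=\mu(O)$. The rows of $V$ are exchangeable, so we may take $S=\{1,\dots,r\}$. From now on $W$ denotes the corresponding $r\times r$ block. We remove the orthogonality constraints, then remove the correlation by Gaussian interpolation, and finish with Lindeberg's method.

To apply (P) to expressions that involve signs, we set $\eta=N^{-1/3}$ and replace $\sgn$ by
\[
\sgn_\eta(x)=\max(-1,\min(1,x/\eta)).
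\]
This function is $\eta^{-1}$-Lipschitz and agrees with $\sgn$ outside $[-\eta,\eta]$. For a standard Gaussian vector $g$, deterministic weights $b_k\in[0,1]$ and $u>0$, Chernoff's bound gives
\begin{equation}\label{eq:count}
\sum_kb_k\one_{|g(k)|\le u}\prec1+u\sum_kb_k .
\end{equation}

\medskip
\noindent\textbf{Step 1: from Haar rows to Gaussian rows.}
Use the coupling \eqref{eq:GS}, in which every coordinate of $x_i-g_i$ and $y_j-g'_j$ is $O_\prec(N^{-1/2})$. We have
\[
|h(x+u)-h(x)-u\sgn x|\le2|u|\one_{|x|\le|u|}.
\]
Together with \eqref{eq:count}, this yields
\[
S^N_{ij}=\sum_kh(g_i(k))h(g'_j(k))+\sum_{l\le r}\big(e_{il}\Sigma_l+e_{jl}\Sigma'_l\big)+O_\prec(1),
\]
where
\[
\Sigma_l=\sum_k\sgn(g_i(k))\,g_l(k)\,h(g'_j(k)),\qquad \Sigma'_l=\sum_kh(g_i(k))\sgn(g'_j(k))\,g'_l(k).
\]
If $l\ne i$, then $\Sigma_l$ is odd in $g_i$ and has mean zero. If $l=i$, its mean is $\delta_{ij}\sum_k\psi(O_{kk})=O(N^{3/5})$. Replacing $\sgn$ by $\sgn_\eta$ changes $\Sigma_l$ by $O_\prec(N\eta)$, and the modified sum has a gradient of norm $O_\prec(\sqrt N/\eta)$. By (P), $\Sigma_l\prec N^{5/6}$. In the same way, $\Sigma'_l\prec N^{5/6}$.

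Let $W^1_{ij}=(\beta\sqrt N)^{-1}\sum_kh(g_i(k))h(g'_j(k))$. We have shown that $W_{ij}-W^1_{ij}\prec N^{-1/6}$. Since $\log\Phi$ is $C(\log N)^{10}$-Lipschitz and $\Phi\le1$,
\begin{equation}\label{eq:step1}
\E\Phi(W)=(1+o(1))\,\E\Phi(W^1)+O(N^{-D}).
\end{equation}

\medskip
\noindent\textbf{Step 2: turning the correlation into a shift.}
Let $z_1,\dots,z_r$ be further independent standard Gaussian vectors. For $\theta\in[0,1]$ put $f_a=\theta O^Tg_a+\sqrt{1-\theta^2}\,z_a$. This is a standard Gaussian vector, and $\E\,g_a(k)f_a(l)=\theta O_{kl}$. Define
\[
W^\theta_{ij}=\frac1{\beta\sqrt N}\sum_kh(g_i(k))h(f_j(k)),\qquad \mu_\theta=\frac1{\beta\sqrt N}\sum_k\psi(\theta O_{kk}),
\]
and $u(\theta)=\E\Phi(W^\theta+(\mu-\mu_\theta)I_r)$.

By the Gaussian interpolation formula, differentiating the law of $(g,f)$ in $\theta$ amounts to applying $\sum_{a,k,l}O_{kl}\partial_{g_a(k)}\partial_{f_a(l)}$ under the expectation. No factor $h$ is differentiated twice, so the formula holds here: mollify $h$ and use dominated convergence in its integrated form. We obtain
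\begin{equation}\label{eq:interp}
u'(\theta)=\frac1{\beta\sqrt N}\sum_a\E\big[\partial_{aa}\Phi\cdot(R_a-\E R_a)\big]+\frac1{\beta^2N}\sum_{a,i,j}\E\big[\partial_{aj}\partial_{ia}\Phi\cdot R_{aij}\big],
\end{equation}
where
\begin{align*}
R_a&=\sum_kO_{kk}\sgn(g_a(k))\sgn(f_a(k)),\\
R_{aij}&=\sum_{k,l}O_{kl}\,\sgn(g_a(k))\,h(f_j(k))\,h(g_i(l))\,\sgn(f_a(l)).
\end{align*}
Here we used $\E R_a=\sum_kO_{kk}\psi'(\theta O_{kk})=\beta\sqrt N\,\frac d{d\theta}\mu_\theta$. The three estimates that follow are uniform in $\theta$.

\smallskip
\emph{Fluctuations of $R_a$.} Let $J_k=\one_{|g_a(k)|\le\eta}+\one_{|f_a(k)|\le\eta}$. By flatness, $\sum_kO_{kk}^2\le N^{3/5}$ and $\sum_k|O_{kk}|\le N^{4/5}$. By \eqref{eq:count}, smoothing the signs changes $R_a$ by at most $\sum_k|O_{kk}|J_k\prec N^{7/15}$. The gradient of the smoothed sum has squared norm at most $C\eta^{-2}\sum_kO_{kk}^2J_k\prec N^{14/15}$. By (P),
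\[
R_a-\E R_a\prec N^{7/15}=N^{1/2-1/30}.
\]

\smallskip
\emph{Fluctuations of $R_{aij}$.} We have $R_{aij}=\langle b,Ob'\rangle$ with $b_k=\sgn(g_a(k))h(f_j(k))$ and $b'_l=h(g_i(l))\sgn(f_a(l))$. Both vectors have norm $O_\prec(\sqrt N)$. Smoothing the signs moves each of them by $O_\prec(\sqrt{N\eta})$, and so changes $R_{aij}$ by $O_\prec(N\sqrt\eta)$. The smoothed vectors have Jacobians of operator norm $O_\prec(1/\eta)$. So the smoothed sum has a gradient of norm $O_\prec(\sqrt N/\eta)$. By (P), $R_{aij}-\E R_{aij}\prec N^{5/6}$.

\smallskip
\emph{Mean of $R_{aij}$.} The terms with $k=l$, $k\in\cE$ or $l\in\cE$ contribute at most
\[
C\big(N^{4/5}+|\cE|\sqrt N\big)\le CN^{9/10}.
\]
For the other terms, $X=(g_a(k),g_i(l))$ and $Y=(f_j(k),f_a(l))$ are standard Gaussian vectors in $\R^2$ with cross-covariance
\[
\Lambda=\theta\begin{pmatrix}\delta_{aj}O_{kk}&O_{kl}\\ \delta_{ij}O_{lk}&\delta_{ia}O_{ll}\end{pmatrix},\qquad \max_{m,n}|\Lambda_{mn}|\le N^{-1/30}.
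\]
Let $\phi(\Lambda)=\E[\sgn(X_1)h(X_2)h(Y_1)\sgn(Y_2)]$. Differentiating the Gaussian density shows that $\phi$ is smooth near $0$. It has two further properties.
\begin{itemize}
\item It vanishes when $\Lambda$ is diagonal. Indeed $(X_1,Y_1)$ is then independent of $(X_2,Y_2)$, and $\sgn(X_1)h(Y_1)$ is an odd function of $(X_1,Y_1)$.
\item Its gradient vanishes at $0$. Indeed, the derivative in $\Lambda_{mn}$ inserts the factor $X_mY_n$ in the expectation, and this leaves two independent centered factors untouched.
\end{itemize}
Comparing $\Lambda$ with its diagonal part, we get $|\phi(\Lambda)|\le CN^{-1/30}(|O_{kl}|+|O_{lk}|)$. Since $\sum_{k,l}|O_{kl}|(|O_{kl}|+|O_{lk}|)\le2N$, it follows that $|\E R_{aij}|\le CN^{1-1/30}$.

\smallskip
We insert these three estimates in \eqref{eq:interp} and use that $\Phi$ is tame. This gives $|u'(\theta)|\le N^{-1/40}u(\theta)+O(N^{-D})$. By Gr\"onwall's lemma, and since $\mu_1=\mu$ and $\mu_0=0$,
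\begin{equation}\label{eq:step2}
\E\Phi(W^1)=(1+o(1))\,\E\Phi(W^0+\mu I_r)+O(N^{-D}).
\end{equation}

\medskip
\noindent\textbf{Step 3: Lindeberg's replacement.}
We have $W^0=N^{-1/2}\sum_k\zeta_k$, where $\zeta_k=\big(h(g_i(k))h(z_j(k))/\beta\big)_{i,j\le r}$. The $\zeta_k$ are i.i.d.\ and sub-exponential, with mean zero and identity covariance in $\R^{r\times r}$. Replace them one at a time by standard Gaussian matrices.

At a given step, let $X$ be $\mu I_r$ plus the sum of the other $N-1$ terms. Let $\zeta$ be either the old or the new summand. By tameness, the third derivatives of $\Phi$ at $X+x$ are at most $(\log N)^{10}\Phi(X)e^{C(\log N)^{10}\|x\|}$. Taylor's formula gives, for both choices of $\zeta$,
\[
\E\Phi\big(X+\zeta/\sqrt N\big)=\E\Phi(X)+\frac1{2N}\sum_{i,j}\E\,\partial_{ij}^2\Phi(X)+O\big(N^{-3/2}\log^{10}N\big)\,\E\Phi(X).
\]
The right-hand side is $(1+o(1))\E\Phi(X)$. So each replacement multiplies the expectation by $1+O(N^{-3/2}\log^{10}N)$. After $N$ steps,
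\[
\E\Phi(W^0+\mu I_r)=(1+o(1))\,\E\Phi(\mu I_r+Z).
\]
Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:LG}. \qed

\end{document}
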